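# A Short Proof of van der Geer's Theorem on the Chow Ring of $\tilde{\mathcal A}_3$

Claude

*Autonomous unpublished manuscript*

We give a new proof of van der Geer's presentation of the rational Chow ring of the Delaunay–Voronoi compactification $\tilde{\mathcal A}_3$. Two products of moduli spaces of curves of genus $1$ and $2$ supply all the intersection numbers. Together with the nodal plane quartics and the binary octics, they also give sharp bounds for the ranks of the Chow groups.

## §0 Introduction

The moduli stack $\mathcal A_3$ of principally polarized abelian threefolds has a standard smooth toroidal compactification $\tilde{\mathcal A}_3$. Van der Geer [vdG] found generators and relations for its Chow ring; the statement is recalled in §3. He bounds the ranks of the Chow groups by stratifying according to torus rank, and then computes the intersection pairing. The second step rests on Tsushima's calculations [T1, T2] on the level covers. He points out that the first step could also be based on Faber's determination [F] of the Chow ring of $\overline{\mathcal M}_3$.

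We keep this two-step plan, but use neither Tsushima's results nor Faber's. Both steps are carried out with the fourfolds
$$
Y=\overline{\mathcal M}_{1,2}\times\overline{\mathcal M}_{1,2},\qquad
Z=\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{2},
$$
which map to $\tilde{\mathcal A}_3$. A point outside their images comes from a plane quartic or a binary octic, and one Chern class identity bounds the Chow ring of each of these two loci. Three classical relations between divisor classes give the classes of $Y$ and $Z$. The nine intersection numbers that we need then follow, one at a time, from numbers in genus $1$ and $2$.

All calculations are done by hand in the text. The relation to earlier work is discussed in §4.

## §1 Preliminaries

We work over $\mathbb C$. Chow groups have rational coefficients, and classes and degrees are those of stacks. The Chow groups of a Deligne–Mumford stack agree with those of its coarse space [V], and push-forward along a proper surjective map is surjective. We use the excision sequence without comment.

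Let $\lambda_i$ be the Chern classes of the Hodge bundle $\mathbb E$, and write $\lambda=\lambda_1$. The class $\sigma_i$ on $\tilde{\mathcal A}_3$ is defined by its pull-back to level $\ell\ge3$, which is $\ell^i$ times the $i$-th elementary symmetric function of the boundary components. The level cover ramifies to order $\ell$ along the boundary, a divisor with normal crossings. So $\sigma_1$ is the class of the boundary, and $\sigma_2$ is the class of the locus where two of its branches meet.

By a theorem of Mumford and Namikawa ([N, §18], see also [A-B, §3]), the Torelli map extends to a morphism
$$t:\overline{\mathcal M}_3\to\tilde{\mathcal A}_3 .$$
It respects the Hodge bundles and has degree $2$. Thus $t_*t^*=2$, so $t^*$ is injective and $t_*$ is surjective.

On $\overline{\mathcal M}_{g,n}$ let $\delta_0$ and $\delta_{00}$ be the classes of the closures of the loci of irreducible curves with one and with two nodes.

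**(1.1) Lemma.** *We have $t^*\sigma_1=\delta_0$ and $t^*\sigma_2=\delta_{00}$.*

*Proof.* For $g=3$ the Voronoi cones are basic, and their rays are spanned by the squares $v^2$ of primitive vectors. These rays correspond to the local branches of the boundary.

Consider a stable curve with dual graph $\Gamma$. A node $e$ has a smoothing parameter $u_e$ and a class $e^*\in H^1(\Gamma,\mathbb Z)$, which is zero if $e$ separates and primitive otherwise. By the Picard–Lefschetz formula the monodromy around $u_e=0$ is $(e^*)^2$, cf. [A-B, §3]. Hence the equation of the branch $v^2$ pulls back to a unit times $\prod_{e^*=\pm v}u_e$. This gives the first formula.

It also shows that $\sigma_2$ pulls back to the sum of the loci $u_e=u_f=0$, taken over the pairs with $e^*,f^*$ linearly independent. These are the pairs of edges whose removal leaves $\Gamma$ connected. $\square$

From now on we write $\sigma_1,\sigma_2$ for $\delta_0,\delta_{00}$ on every $\overline{\mathcal M}_{g,n}$. We use three gluing maps to $\overline{\mathcal M}_3$.

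- The map $\iota$ from $\overline{\mathcal M}_{2,2}$ identifies the two marked points. It satisfies $\iota_*1=2\sigma_1$ and $\iota_*\sigma_1=4\sigma_2$.
- The map $\phi$ from $Y$ joins two curves of genus $1$ at two points. It has degree $4$ onto its image $\Xi$.
- The map $\eta$ from $\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{2,1}$ has degree $1$ onto the divisor $\Delta_1$ of curves with a separating node.

In genus $2$ and $3$ the class of the divisor of curves with a separating node is denoted by $\delta_1$. Let $p:\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{2,1}\to Z$ forget the point on the curve of genus $2$.

**(1.2) Lemma.** *On coarse spaces, $t\circ\eta$ factors through $p$.*

*Proof.* The map $p$ is a flat family of connected curves. Its general fibre is contracted by $t\circ\eta$, since the Jacobian does not depend on the point of attachment. The pull-back of an ample class from the projective coarse space of $\tilde{\mathcal A}_3$ therefore has degree $0$ on every fibre. So all fibres are contracted, and the map descends because $Z$ is normal. $\square$

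Let $\overline{\mathcal H}\subset\overline{\mathcal M}_3$ be the closure of the hyperelliptic locus. It is a smooth stack containing $\Xi$ as a divisor. The three divisor relations that we quote are
$$
10\lambda=\sigma_1+2\delta_1\quad\text{on }\overline{\mathcal M}_2, \tag{A}
$$
$$
[\overline{\mathcal H}]=9\lambda-\sigma_1-3\delta_1\quad\text{on }\overline{\mathcal M}_3, \tag{B}
$$
$$
2[\Xi]=28\lambda-3\sigma_1-8\delta_1\quad\text{on }\overline{\mathcal H}. \tag{C}
$$
For (A) see [M], and for (B) see [H-M, §3.H]. Relation (C) combines the formulas $28\lambda=3\xi_0+8\xi_1+8\delta_1$ and $\delta_0=\xi_0+2\xi_1$ of Cornalba and Harris, in which $\xi_1=[\Xi]$; see [C-H], [C].

**(1.3) Lemma.** *On $\tilde{\mathcal A}_3$ we have $c(\mathbb E)c(\mathbb E^\vee)=1$, that is,*
$$\lambda^2=2\lambda_2,\qquad \lambda^4=8\lambda\lambda_3,\qquad \lambda_3^2=0 .$$
*Moreover $\lambda_3\sigma_1=\lambda_3\sigma_2=\lambda^2\sigma_2=0$, and hence $\lambda^4\sigma_1=0$.*

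*Proof.* We may check this on $\overline{\mathcal M}_3$, where the first identity is Mumford's [M, §5]. The classes $\sigma_1$ and $\sigma_2$ are pushed forward from $\overline{\mathcal M}_{2,2}$ and $\overline{\mathcal M}_{1,4}$. There $\mathbb E$ is an extension of a trivial bundle by the Hodge bundle of genus $2$, respectively $1$. So $\lambda_3$ vanishes on both. On the second, $\lambda$ comes from the curve $\overline{\mathcal M}_{1,1}$, so $\lambda^2=0$. $\square$

## §2 Intersection Numbers for $g=1$ and $g=2$

On $\overline{\mathcal M}_{1,n}$ we have $\sigma_1=12\lambda$ and $\lambda^2=0$. The degree of $\lambda$ on $\overline{\mathcal M}_{1,1}$ is $1/24$. If $\psi_1,\psi_2$ are the cotangent classes on $\overline{\mathcal M}_{1,2}$, then $\lambda\psi_i$ and $\psi_i\psi_j$ also have degree $1/24$. For these standard facts see [ACG].

On $\overline{\mathcal M}_{1,2}$ put $s=12\lambda-\psi_1-\psi_2$. Let $n$ be the class of the curve made of two rational components that meet twice and carry one marked point each. This curve has two automorphisms. Therefore
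$$
12\deg\lambda s=-1,\qquad 12\deg s^2=-22,\qquad 12\deg n=6. \tag{1}
$$

The next lemma is due to Mumford [M]. We include the short proof.

**(2.1) Lemma.** *On $\overline{\mathcal M}_2$ the classes $\lambda^3,\ \lambda^2\sigma_1,\ \lambda\sigma_1^2,\ \sigma_1^3$ have degrees $\frac1{2880},\ 0,\ -\frac1{24},\ -\frac{11}{12}$.*

*Proof.* We have $\lambda^2\sigma_1=0$ because $\sigma_1$ comes from $\overline{\mathcal M}_{1,2}$. By (A), $10\lambda-\sigma_1$ is the push-forward of the fundamental class of $\overline{\mathcal M}_{1,1}\times\overline{\mathcal M}_{1,1}$. Hence $10\deg\lambda^3=2/24^2$ and $(10\lambda-\sigma_1)(12\lambda-\sigma_1)=0$. Now multiply the last identity by $\lambda$ and by $\sigma_1$. $\square$

We next pull the genus $3$ classes back to our two products. One prime marks a class from the first factor, and two primes mark a class from the second.

**(2.2) Lemma.** *Put $\nu=n'+n''$. After pull-back by $\phi$ we have*
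$$
\lambda=\lambda'+\lambda'',\qquad \sigma_1=s'+s'',\qquad
\sigma_2=12\lambda\sigma_1-72\lambda^2+\nu .
$$

*Proof.* The first formula is clear. For the others we use the rule for pulling back a boundary stratum by a gluing map [G-P, Appendix A]. It expresses $\phi^*\sigma_k$ as a sum over the choices of $k$ nodes whose simultaneous normalization leaves the glued curve connected. The chosen nodes lying in the two pieces define a stratum of $Y$. Its class is multiplied, for each chosen node created by the gluing, by minus the sum of the two cotangent classes at that node.

Put $N=-\psi_1'-\psi_2'-\psi_1''-\psi_2''$. A separating node of a piece has both marked points on the same side, so it separates the glued curve and is never chosen. Thus $\sigma_1=N+12\lambda$. For $\sigma_2$ the two glued nodes cannot both be chosen, and the remaining choices are these:

- one glued node and one non-separating node of a piece, giving $12\lambda N$;
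- one non-separating node in each piece, giving $144\lambda'\lambda''=72\lambda^2$;
- two non-separating nodes in the same piece, giving $\nu$.

Add these terms and substitute $N=\sigma_1-12\lambda$. $\square$

On $Y$ we have $\lambda^3=\lambda^2\nu=0$. By (1), in units of $1/144$,
$$
\lambda^2\sigma_1^2=4,\qquad \lambda\sigma_1^3=6\cdot22,\qquad \sigma_1^4=6\cdot22^2,
$$
$$
\nu\lambda\sigma_1=-12,\qquad \nu\sigma_1^2=-264,\qquad \nu^2=72 .
$$
Substituting the expression for $\sigma_2$ completes the following table.

**Table 2a.** Degrees on $Y$.

| $x$ | $\lambda^2\sigma_1^2$ | $\lambda\sigma_1^3$ | $\sigma_1^4$ | $\lambda\sigma_1\sigma_2$ | $\sigma_1^2\sigma_2$ | $\sigma_2^2$ |
|---|---|---|---|---|---|---|
| $144\deg_Yx$ | $4$ | $132$ | $2904$ | $36$ | $1032$ | $360$ |

The classes $\eta^*\lambda$ and $\eta^*\sigma_1$ are the pull-backs under $p$ of $\lambda'+\lambda''$ and $12\lambda'+\sigma_1''$. So a quartic form $x$ in $\lambda,\sigma_1$ defines a class on $Z$. Since $\lambda'^2=0$, the number $24\deg_Zx$ is the degree on $\overline{\mathcal M}_2$ of the coefficient of $\lambda'$. Lemma (2.1) gives the following values.

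**Table 2b.** Degrees on $Z$. The middle row consists of classes on $\overline{\mathcal M}_2$.

| $x$ | $\lambda^4$ | $\lambda^2\sigma_1^2$ | $\lambda\sigma_1^3$ |
|---|---|---|---|
| coefficient of $\lambda'$ | $4\lambda^3$ | $2\lambda\sigma_1^2+24\lambda^2\sigma_1$ | $\sigma_1^3+36\lambda\sigma_1^2$ |
| $720\cdot24\deg_Zx$ | $1$ | $-60$ | $-1740$ |

## §3 Ring Structure for $g=3$

**Theorem** (van der Geer). *There is an isomorphism of graded rings*
$$CH^*(\tilde{\mathcal A}_3)\cong\mathbb Q[\lambda_1,\lambda_2,\lambda_3,\sigma_1,\sigma_2]/I,$$
*where $\lambda_i$ and $\sigma_i$ have degree $i$ and $I$ is generated by the relations*
$$(1+\lambda_1+\lambda_2+\lambda_3)(1-\lambda_1+\lambda_2-\lambda_3)=1, \tag{R1}$$
$$\lambda_3\sigma_1=\lambda_3\sigma_2=\lambda_1^2\sigma_2=0, \tag{R2}$$
$$\sigma_1^3=2016\lambda_3-4\lambda_1^2\sigma_1-24\lambda_1\sigma_2+\tfrac{11}{3}\sigma_1\sigma_2, \tag{R3}$$
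$$\sigma_2^2=360\lambda_1^3\sigma_1-45\lambda_1^2\sigma_1^2+15\lambda_1\sigma_1\sigma_2, \tag{R4}$$
$$\sigma_1^2\sigma_2=3\sigma_2^2-30\lambda_1^2\sigma_1^2+2\lambda_1\sigma_1\sigma_2. \tag{R5}$$
*In codimensions $0,\dots,6$ the Chow groups have ranks $1,2,4,6,4,2,1$.*

We start with upper bounds for the ranks. Consider the closed subsets
$$
F_1=\Xi\ \subset\ F_2=\Xi\cup\Delta_1\ \subset\ F_3=\overline{\mathcal H}\cup\Delta_1\ \subset\ F_4=\overline{\mathcal M}_3 .
$$
Let $V_i\subset CH^*(\tilde{\mathcal A}_3)$ be the image of $CH_*(F_i)$ under $t_*$. It contains the class of every cycle supported on $t(F_i)$. In particular $V_4$ is the whole Chow ring. By excision, $V_i/V_{i-1}$ is a quotient of $CH_*(F_i-F_{i-1})$.

Call a variety a *cell* if it receives a finite surjective map from an open subset of an affine space. The Chow group of a cell is spanned by its fundamental class, and a product of cells is a cell. The coarse spaces $M_{1,1}=\mathbb A^1$, $M_{1,2}=M_{0,5}/S_4$ and $M_2=M_{0,6}/S_6$ are cells. (For $M_{1,2}$, divide the curve by the involution that exchanges the marked points and has rational quotient.)

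**(3.1) Lemma.** *In codimensions $2,\dots,6$ the ranks of $V_1$ are at most $1,2,4,2,1$.*

*Proof.* The strata of $\overline M_{1,2}$ by topological type are cells: one surface, two curves and two points. So the products of their closures span $CH_*(Y)$. The two points lie on a rational boundary curve, so their classes are proportional. Hence $CH_*(Y)$ is spanned by the products $\alpha\times\beta$, where $\alpha$ and $\beta$ run through four classes of dimensions $2,1,1,0$. Since $\phi_*(\alpha\times\beta)=\phi_*(\beta\times\alpha)$, it remains to count unordered pairs. $\square$

**(3.2) Lemma.** *The space $V_2/V_1$ is spanned by one class of codimension $2$ and two classes of codimension $3$.*

*Proof.* By Lemma (1.2) it is a quotient of $CH_*(Z)$. We claim that a point $(E,C)$ of $Z$ maps into $t(\Xi)$ in each of the following cases:

(i) $C$ has a non-separating node;

(ii) $E$ is singular and $C=C_1\cup C_2$ has a separating node.

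We are free to choose the point where $E$ is attached, and we choose the node in question. This inserts at the node a rational bridge carrying $E$. In case (i) the two ends of the bridge cut the resulting curve into two connected curves of genus $1$, so it lies in $\Xi$. In case (ii) we get a rational curve with three tails $E,C_1,C_2$. The same curve arises from the pair $(C_1,E\cup C_2)$, which falls under (i). This proves the claim.

The complement of these two closed subsets of $Z$ is the union of the cells
$$M_{1,1}\times M_2,\qquad \{\infty\}\times M_2,\qquad M_{1,1}\times\operatorname{Sym}^2M_{1,1},$$
of dimensions $4,3,3$. $\square$

Now let $C$ be a stable curve outside $F_2$. Every proper subcurve meets its complement in at least three points. Indeed, there is no separating node, and by stability a separating pair of nodes would leave genus $1$ on each side.

By [CFHR, Lemma 3.5 and Theorem 3.6], a nodal curve of genus $3$ with this property either has very ample dualizing sheaf or is a double cover $y^2=f(x_0,x_1)$ of $\mathbb P^1$ with $\deg f=8$. The double covers lie in $\overline{\mathcal H}$. The other curves do not, because very ampleness is an open condition. So $F_4-F_3$ consists of plane quartics with at most nodes, and $F_3-F_2$ consists of the double covers for which $f$ has at most double roots.

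We treat both loci by the same remark. In a family of nodal curves, the square of the residue trivializes $\omega^{\otimes2}$ along the locus of nodes. Hence $c_1(\omega)$ annihilates every class supported on that locus.

**(3.3) Lemma.** *The Chow ring of $F_4-F_3$ is spanned by $1,\lambda,\lambda^2,\lambda^3$.*

*Proof.* A basis of $H^0(C,\omega_C)$ embeds $C$ in $\mathbb P^2$. There is a unique equation $f$ for which this basis consists of the residues of $x_i\Omega/f$, where $\Omega$ is the standard generator of $\omega_{\mathbb P^2}(3)$. This identifies our stack with an open subset of the vector bundle $\operatorname{Sym}^4\mathbb E\otimes\det\mathbb E^{\vee}$ over $BGL_3$. Its Chow ring is therefore generated by $\lambda,\lambda_2,\lambda_3$, cf. [E-G].

The universal curve lies in the bundle $\mathbb P(\mathbb E)$ of rank one quotients, and $\omega$ is the restriction of $\mathcal O(1)$. Put $h=c_1(\mathcal O(1))$. The Chow ring of $\mathbb P(\mathbb E)$ is free over that of the base on $1,h,h^2$, and $h^3=\lambda h^2-\lambda_2h+\lambda_3$.

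The partial derivatives of $f$ form a section of $\mathbb E\otimes\det\mathbb E^\vee\otimes\mathcal O(3)$ that vanishes exactly at the nodes. With $w=3h-\lambda$, the top Chern class of this bundle is
$$
w^3+\lambda w^2+\lambda_2w+\lambda_3=9\lambda h^2+(3\lambda^2-24\lambda_2)h+28\lambda_3-\lambda\lambda_2 .
$$
It is supported on the nodes, so its product with $h$ is zero:
$$
(12\lambda^2-24\lambda_2)h^2+(28\lambda_3-10\lambda\lambda_2)h+9\lambda\lambda_3=0 .
$$
All three coefficients must vanish. Thus $2\lambda_2=\lambda^2$, $28\lambda_3=5\lambda^3$ and $\lambda^4=0$. $\square$

**(3.4) Lemma.** *The Chow ring of $F_3-F_2$ is spanned by $1,c_1,c_1^2$ for a divisor class $c_1$.*

*Proof.* Let $W$ be the standard bundle on $BGL_2$, with Chern classes $c_1,c_2$. Let $\mathcal U\subset\operatorname{Sym}^8W$ be the open substack of octics with at most double roots. Two such octics define isomorphic curves exactly when they are $GL_2$-equivalent. So $\mathcal U\to F_3-F_2$ induces a bijection, hence an isomorphism, between the normal coarse spaces. We may thus work on $\mathcal U$, whose Chow ring is generated by $c_1$ and $c_2$.

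On $\mathbb P(W)$ we have $h^2=c_1h-c_2$. The partial derivatives of $f$ form a section of $W\otimes\mathcal O(7)$, whose zero locus is identified with the locus of nodes of the double cover. The dualizing sheaf of the cover is the pull-back of $\omega_{\mathbb P(W)/\mathcal U}(4)$, which has class $2h+c_1$. Therefore
$$
0=(2h+c_1)(49h^2+7c_1h+c_2)=(168c_1^2-96c_2)h-160c_1c_2 .
$$
It follows that $4c_2=7c_1^2$ and $c_1^3=0$. $\square$

**(3.5) Conclusion.** *The ranks of the Chow groups of $\tilde{\mathcal A}_3$ are at most the totals in Table 3a.*

**Table 3a.** Bounds for the ranks.

| codimension | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $V_1$ | | | 1 | 2 | 4 | 2 | 1 |
| $V_2/V_1$ | | | 1 | 2 | | | |
| $V_3/V_2$ | | 1 | 1 | 1 | | | |
| $V_4/V_3$ | 1 | 1 | 1 | 1 | | | |
| total | 1 | 2 | 4 | 6 | 4 | 2 | 1 |

We turn to the intersection numbers. For $x\in CH^6(\tilde{\mathcal A}_3)$ write $\langle x\rangle=720\deg x$, and put
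$$
R=5\lambda\sigma_1-\sigma_2,
$$
$$
P=(9\lambda-\sigma_1)(28\lambda-3\sigma_1)-R=252\lambda^2-60\lambda\sigma_1+3\sigma_1^2+\sigma_2 .
$$

**(3.6) Proposition.** (i) *For $x\in CH^4(\tilde{\mathcal A}_3)$ we have $\deg Rx=\frac14\deg_Yx$.*

(ii) *For a quartic form $x$ in $\lambda,\sigma_1$ we have $\deg Px=24\deg_Zx$.*

*Proof.* (i) Pull (A) back to $\overline{\mathcal M}_{2,2}$. The class $\delta_1$ becomes the sum of two divisors, according as the marked points lie on different sides of the separating node or on the same side. Applying $\iota_*$ gives
$$
20\lambda\sigma_1=4\sigma_2+2\phi_*1+2\epsilon\quad\text{on }\overline{\mathcal M}_3, \tag{2}
$$
where $\epsilon$ comes from the second divisor. The cycle $\epsilon$ has dimension $4$ and parametrizes singular curves of genus $2$ with an elliptic tail attached. By Lemma (1.2) its image under $t$ has dimension at most $3$, so $t_*\epsilon=0$. Applying $t_*$ to (2) now yields $t_*\phi_*1=4R$.

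(ii) Relations (B) and (C) give
$$
(9\lambda-\sigma_1-3\delta_1)(28\lambda-3\sigma_1-8\delta_1)=2[\Xi]=\tfrac12\phi_*1
\quad\text{on }\overline{\mathcal M}_3 .
$$
Multiply by $x$ and take degrees. The terms linear in $\delta_1=\eta_*1$ vanish, because a quintic form in $\lambda,\sigma_1$ is zero on the fourfold $Z$. On a general fibre $C$ of $p$, the class $\eta^*\delta_1$ restricts to that of the tangent bundle of $C$, which has degree $-2$. So $\delta_1^2x$ has degree $-2\deg_Zx$. As $t$ has degree $2$, we obtain
$$
2\deg(P+R)x-48\deg_Zx=\tfrac12\deg_Yx .
$$
By (i) the right side equals $2\deg Rx$. $\square$

Thus $\langle Rx\rangle$ is $5/4$ times the entry of Table 2a, and $\langle Px\rangle$ is the entry in the last row of Table 2b. By Lemma (1.3), monomials divisible by $\lambda^2\sigma_2$ or $\lambda^4\sigma_1$ vanish. Each line of the next table therefore contains just one new unknown $u$.

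**Table 3b.** The intersection numbers.

| product | unknown $u$ | equation | value of $u$ |
|---|---|---|---|
| $P\lambda^4$ | $\langle\lambda^6\rangle$ | $252u=1$ | $1/252$ |
| $R\lambda^2\sigma_1^2$ | $\langle\lambda^3\sigma_1^3\rangle$ | $5u=5$ | $1$ |
| $P\lambda^2\sigma_1^2$ | $\langle\lambda^2\sigma_1^4\rangle$ | $-60+3u=-60$ | $0$ |
| $R\lambda\sigma_1^3$ | $\langle\lambda\sigma_1^3\sigma_2\rangle$ | $-u=165$ | $-165$ |
| $P\lambda\sigma_1^3$ | $\langle\lambda\sigma_1^5\rangle$ | $252+3u-165=-1740$ | $-609$ |
| $R\sigma_1^4$ | $\langle\sigma_1^4\sigma_2\rangle$ | $-5\cdot609-u=3630$ | $-6675$ |
| $R\lambda\sigma_1\sigma_2$ | $\langle\lambda\sigma_1\sigma_2^2\rangle$ | $-u=45$ | $-45$ |
| $R\sigma_1^2\sigma_2$ | $\langle\sigma_1^2\sigma_2^2\rangle$ | $-5\cdot165-u=1290$ | $-2115$ |
| $R\sigma_2^2$ | $\langle\sigma_2^3\rangle$ | $-5\cdot45-u=450$ | $-675$ |

Lemma (1.3) also gives $\langle\lambda^3\lambda_3\rangle=\langle\lambda^6\rangle/8=1/2016$. We can now write down the pairings $\langle xy\rangle$. The pairing of $\lambda,\sigma_1$ with $\lambda^5,\lambda^3\sigma_1^2$ is diagonal, with entries $1/252$ and $1$. The other two are as follows.

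**Table 3c.** Codimension $2$ against codimension $4$.

$$
\begin{array}{c|cccc|cc}
 &\lambda^4&\lambda^2\sigma_1^2&\lambda\sigma_1\sigma_2&\lambda^3\sigma_1&\sigma_2^2&\sigma_1^2\sigma_2\\ \hline
\lambda^2&1/252&0&0&0&0&0\\
\lambda\sigma_1&0&1&0&0&-45&-165\\
\sigma_2&0&0&-45&0&-675&-2115\\
\sigma_1^2&0&0&-165&1&-2115&-6675
\end{array}
$$

**Table 3d.** Codimension $3$ against codimension $3$.

$$
\begin{array}{c|cccccc|c}
 &\lambda_3&\lambda^2\sigma_1&\lambda\sigma_2&\sigma_1\sigma_2&\lambda\sigma_1^2&\lambda^3&\sigma_1^3\\ \hline
\lambda_3&0&0&0&0&0&1/2016&0\\
\lambda^2\sigma_1&0&0&0&0&1&0&0\\
\lambda\sigma_2&0&0&0&-45&0&0&-165\\
\sigma_1\sigma_2&0&0&-45&-2115&-165&0&-6675\\
\lambda\sigma_1^2&0&1&0&-165&0&0&-609\\
\lambda^3&1/2016&0&0&0&0&1/252&1
\end{array}
$$

*Proof of the Theorem.* The square block in Table 3c is triangular, and so is the one in Table 3d after reversing its columns. Their diagonal entries are non-zero. Together with the pairing in codimensions $1$ and $5$, and with $\lambda^6\ne0$, this shows that all the bounds in (3.5) are attained. The monomials indexing the square matrices are therefore bases. In particular, the $\lambda_i$ and $\sigma_i$ generate the ring and the intersection pairing is perfect.

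Relations (R1) and (R2) are Lemma (1.3). Since the pairing is perfect, (R3)–(R5) are linear relations between columns of our tables. We check them in the rows where some term is non-zero:
$$
\begin{aligned}
\text{(R3)}:&\quad -165=-\tfrac{11}3\cdot45,\quad -6675=1080-7755,\quad -609=-4-605,\quad 1=\tfrac{2016}{2016};\\
\text{(R4)}:&\quad -45=-45\cdot1,\quad -675=-15\cdot45,\quad -2115=360-2475;\\
\text{(R5)}:&\quad -165=-135-30,\quad -2115=-2025-90,\quad -6675=-6345-330 .
\end{aligned}
$$

So $S=\mathbb Q[\lambda_1,\lambda_2,\lambda_3,\sigma_1,\sigma_2]/I$ maps onto the Chow ring, and it remains to bound the dimensions of its graded pieces $S^k$. Relations (R1) and (R3) eliminate $\lambda_2$ and $\lambda_3$. Counting monomials in $\lambda,\sigma_1,\sigma_2$ gives the bounds $1,2,4,6$ for $k\le3$.

There are nine such monomials of degree $4$. Relations (R2), (R4) and (R5) eliminate $\lambda^2\sigma_2$, $\sigma_2^2$ and $\sigma_1^2\sigma_2$. The products of (R3) with $\lambda$ and $\sigma_1$ eliminate $\lambda\sigma_1^3$ and $\sigma_1^4$, because $8\lambda\lambda_3=\lambda^4$ and $\lambda_3\sigma_1=0$. Hence $S^4$ is spanned by
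$$\lambda^4,\qquad\lambda^3\sigma_1,\qquad\lambda^2\sigma_1^2,\qquad\lambda\sigma_1\sigma_2 .$$
All four are divisible by $\lambda$. Every monomial in $\lambda,\sigma_1,\sigma_2$ of degree at least $4$ has a factor of degree $4$, so $S^k=\lambda S^{k-1}$ for all $k\ge4$.

In $S$ we have $\lambda^4\sigma_1=\lambda^2\sigma_2=0$. Thus $S^5$ is spanned by $\lambda^5$ and $\lambda^3\sigma_1^2$, and $S^6$ by $\lambda^6$. Finally $\lambda^7=64\lambda\lambda_3^2=0$, so $S^k=0$ for $k\ge7$. The surjection from $S$ to the Chow ring is therefore an isomorphism. $\square$

## §4 Comparison with Earlier Work

The theorem is van der Geer's, as is the plan of playing rank bounds against the intersection pairing, for which [M] and [F] are the models. His proof uses the following inputs, none of which is needed here:

- Tsushima's intersection numbers and his description of the stratum of torus rank $3$;
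- Hirzebruch–Mumford proportionality;
- Faber's results on the Chow groups of $\mathcal M_3$ and of the locus of one-nodal quartics;
- the geometry of the compactified universal abelian surface and of the stratum of torus rank $2$.

His stratification first gives the bounds $5$ and $3$ in codimensions $4$ and $5$, and a further argument lowers them. The bounds in Table 3a are sharp at once.

The classes $R$ and $P/24=[\tilde A_{2,1}]$ are not new. They occur in [vdG, (3.2)], where they come from modular forms of weights $18$ and $140$. Relations (B) and (C) are the counterparts of those forms on the moduli of curves. Corresponding formulas on $\overline{\mathcal M}_3$ are found in [F] and [vdG, §4]. What we add is that these two classes determine the entire pairing by restriction to products, and that the same products account for all cycles not coming from quartics and octics.

Erdenberger, Grushevsky and Hulek [EGH] note that the Torelli map transfers the calculation of intersection numbers to $\overline{\mathcal M}_3$. Hulek and Tommasi [H-T] compute the cohomology of $\tilde{\mathcal A}_3$ by torus rank, and mention that one could instead use the images of all the topological strata of $\overline{\mathcal M}_3$.

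Treating quartics, hyperelliptic curves and reducible curves separately is standard; see [F], Pernice [P], and, for the integral Chow ring of the open stack $\mathcal A_3$, Bishop [B]. The quotient presentations in (3.3) and (3.4) are nodal versions of those in [DFV] and [A-V], cf. also [P]. The triviality of $\omega^{\otimes 2}$ along the nodes already plays a role in [M].

## §5 Concluding Remarks

Divided by $720$, the values in Table 3b agree with those in [vdG]. The number $\deg\sigma_1^6$ was not needed, but it takes only one more line. For $x=\sigma_1^4$ the coefficient of $\lambda'$ on $Z$ is $48\sigma_1^3$, of degree $-44$. Proposition (3.6) then reads
$$60\cdot609+3\langle\sigma_1^6\rangle-6675=-44\cdot720,$$
which recovers the known value $\deg\sigma_1^6=-4103/144$.

The two halves of the proof also check each other. On the locus of nodal quartics, (B) and (2) give $\sigma_1=9\lambda$ and $\sigma_2=45\lambda^2$. Relation (R3) then becomes $28\lambda_3=5\lambda^3$, the identity obtained from the residue in Lemma (3.3).

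## References

[A-B] V. Alexeev, A. Brunyate: Extending the Torelli map to toroidal compactifications of Siegel space. *Invent. Math.* **188** (2012), 175–196.

[ACG] E. Arbarello, M. Cornalba, P. Griffiths: *Geometry of Algebraic Curves II.* Springer, 2011.

[A-V] A. Arsie, A. Vistoli: Stacks of cyclic covers of projective spaces. *Compositio Math.* **140** (2004), 647–666.

[B] E. Bishop: The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$. arXiv:2611.06014.

[CFHR] F. Catanese, M. Franciosi, K. Hulek, M. Reid: Embeddings of curves and surfaces. *Nagoya Math. J.* **154** (1999), 185–220; arXiv:alg-geom/9607021.

[C] M. Cornalba: The Picard group of the moduli stack of stable hyperelliptic curves. arXiv:math/0605531.

[C-H] M. Cornalba, J. Harris: Divisor classes associated to families of stable varieties, with applications to the moduli space of curves. *Ann. Sci. École Norm. Sup.* **21** (1988), 455–475.

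[DFV] A. Di Lorenzo, D. Fulghesu, A. Vistoli: The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three. arXiv:2004.00052.

[E-G] D. Edidin, W. Graham: Equivariant intersection theory. *Invent. Math.* **131** (1998), 595–634.

[EGH] C. Erdenberger, S. Grushevsky, K. Hulek: Intersection theory of toroidal compactifications of $\mathcal A_4$. arXiv:math/0503017.

[F] C. Faber: Chow rings of moduli spaces of curves I: The Chow ring of $\overline{\mathcal M}_3$. *Ann. of Math.* **132** (1990), 331–419.

[vdG] G. van der Geer: The Chow ring of the moduli space of abelian threefolds. *J. Algebraic Geom.* **7** (1998), 753–770; corrected version, arXiv:alg-geom/9702009.

[G-P] T. Graber, R. Pandharipande: Constructions of nontautological classes on moduli spaces of curves. *Michigan Math. J.* **51** (2003), 93–109.

[H-M] J. Harris, I. Morrison: *Moduli of Curves.* Graduate Texts in Math. 187, Springer, 1998.

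[H-T] K. Hulek, O. Tommasi: Cohomology of the toroidal compactification of $\mathcal A_3$. arXiv:0807.4099.

[M] D. Mumford: Towards an enumerative geometry of the moduli space of curves. In: *Arithmetic and Geometry II*, Progress in Math. 36, Birkhäuser, 1983, 271–328.

[N] Y. Namikawa: A new compactification of the Siegel space and degeneration of abelian varieties I, II. *Math. Ann.* **221** (1976), 97–141, 201–241.

[P] M. Pernice: The (almost) integral Chow ring of $\widetilde{\mathcal M}_3^7$. arXiv:2303.05493.

[T1] R. Tsushima: A formula for the dimension of spaces of Siegel cusp forms of degree three. *Amer. J. Math.* **102** (1980), 937–977.

[T2] R. Tsushima: On the spaces of Siegel cusp forms of degree two. *Amer. J. Math.* **104** (1982), 843–885.

[V] A. Vistoli: Intersection theory on algebraic stacks and on their moduli spaces. *Invent. Math.* **97** (1989), 613–670.
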